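\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
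\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\title{Negative Lyapunov exponents and synchronization by large fractional noise without eventual monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic differential equations with additive fractional noise whose drift is only known to contract pairs of points that are far apart. We prove that large noise makes the top Lyapunov exponent negative in the whole class of equations for which Blessing Neam\c{t}u and Ghani Varzaneh constructed this exponent. Their additional hypothesis of eventual strict monotonicity is not needed. Moreover, the random attractor is a single point, and bounded sets converge to it almost surely at an exponential rate which is asymptotically optimal. If the drift is eventually strictly monotone, it may grow arbitrarily fast and one noisy direction suffices.
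\end{abstract}

\tableofcontents

\section{Introduction}

This work is concerned with the stabilizing effect of large noise on the SDE
\begin{equation}\label{sde}
\mathrm{d}Y_t=F(Y_t)\dd t+\sigma\dd B^H_t,\qquad Y_0=x\in\R^d,
\end{equation}
where $B^H$ is a $d$-dimensional fractional Brownian motion (fbm) with Hurst index $H\in(0,1)$ and $\sigma$ is a $d\times d$ matrix. The standard condition in the ergodic theory of \eqref{sde}, due to Hairer \cite{Hai05}, is
\begin{equation}\label{diss}
\langle F(x)-F(y),x-y\rangle\le\min\{C_1-C_2|x-y|^2,\;C_3|x-y|^2\},\qquad x,y\in\R^d.
\end{equation}
It is combined with invertibility of $\sigma$, polynomial growth of $F$ and $\D F$, and boundedness of $\D F$ if $H>1/2$. Under these hypotheses Blessing Neam\c{t}u and Ghani Varzaneh \cite{BG25} constructed the Lyapunov exponents of \eqref{sde}. Their main theorem states that the top exponent $\lambda_1^\sigma$ is negative for large $\sigma$ of bounded condition number, under two further restrictions. The derivative $\D F$ has to be bounded for every $H$, and $F$ has to be \emph{eventually strictly monotone}, that is, uniformly contracting outside a ball. In \cite{BG26} they proved a weak form of synchronization for large noise, again for drifts that contract outside a ball. They left open how far the assumptions on $F$ and $\sigma$ can be relaxed and how fast trajectories converge.

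Eventual monotonicity is much stronger than \eqref{diss}. It fails for a linear drift with a large periodic perturbation, and for a system of weakly coupled double wells. It is also essential to the method of \cite{BG25}, which bounds $\lambda_1^\sigma$ by the stationary mean of $\max_{|u|=1}\langle\D F(x)u,u\rangle$. Under \eqref{diss} alone, this function can have positive mean over all large balls.

Our strategy is not to maximize over $u$. Condition \eqref{diss} says that $\langle\D F(\cdot)u,u\rangle$ has a negative average along every long segment parallel to $u$, and we show that large noise performs this average before the tangent vector has time to turn. For bounded $\D F$ this follows from an integration by parts in one Gaussian variable. For unbounded $\D F$ we do not control how fast the tangent vector turns. In this case we extract a Brownian motion from the fbm and prove an $L^2$ estimate on the unit sphere bundle, in which the turning does not increase the norm. No estimate on the stationary density is used.

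\begin{theorem}[Main result, see Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Let $F\in C^1$ satisfy Hairer's hypotheses above and let $0<c<C_2$. For all large $\sigma$ of bounded condition number, the following hold.
\begin{itemize}
\item The top Lyapunov exponent satisfies $\lambda_1^\sigma\le-c$.
\item The pullback attractor is a single point. Almost surely, every bounded set converges to it forward in time at exponential rate at least $|\lambda_1^\sigma|$.
\end{itemize}
If $\D F$ is bounded, the condition number is irrelevant and the smallest singular value of $\sigma$ only has to be large. If $F$ is eventually strictly monotone, the conclusions hold with $c$ below the rate of monotonicity, for every $H$, without any growth condition, and for every matrix $\sigma$ of large norm, invertible or not.
\end{theorem}

The rate $C_2$ cannot be improved, as $F(x)=-C_2x$ shows. For bounded $\D F$ we also obtain an explicit threshold for negativity which does not depend on the dimension, and exponential convergence to equilibrium in Wasserstein distance. One case is not covered: $H>1/2$ with a drift that is neither globally Lipschitz nor eventually strictly monotone. It lies outside the framework of \cite{Hai05,BG25} as well.

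\paragraph{Literature}
For Brownian noise, Flandoli, Gess and Scheutzow \cite{FGS17} proved negativity of the top exponent and synchronization for eventually strictly monotone drifts and large noise. For gradient drifts they also obtained weak synchronization without this assumption. Vorkastner \cite{Vor18} treated the double well with degenerate Brownian noise. Monmarch\'e \cite{Mon22} proved Wasserstein contraction at high temperature for drifts that contract outside a compact set; see \cite{Mon26} for later developments. We do not know of a large noise result for the top exponent under \eqref{diss} in place of eventual monotonicity, even for $H=1/2$. For fbm, convergence to equilibrium was shown with an algebraic rate in \cite{Hai05} and a sub-exponential rate in \cite{PR20}. Li and Sieber \cite{LS22} obtained an exponential rate for Lipschitz drifts that contract outside a ball and expand only slightly inside. The density bounds used in \cite{BG25} follow \cite{LPS23}.

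Several of our tools have known origins. Conditioning on the past through the Mandelbrot--van Ness formula is used throughout \cite{Hai05,PR20,LS22}. That irregular paths average a vector field is the principle behind \cite{CG16}. The estimate of Appendix~\ref{app:FK} was suggested by the Fisher information identity for the projective process of Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS22}, which they use for lower bounds on exponents. Our pathwise bounds for the solution and for $\int|F(Y_t)|\dd t$ adapt C\'epa's estimates for monotone operators \cite{Cep98}. Finally, Subsection~\ref{sec:mono} rests on the observation of \cite{FGS17,BG25} that large noise keeps the solution away from the non-contracting ball, which we make uniform in the initial condition.

\paragraph{Plan of the paper}
Section~\ref{sec:prel} fixes the notation and states two decompositions of fbm. In Section~\ref{sec:sde} we construct the random attractor and reduce synchronization to a moment bound on the linearized flow at one fixed time. Section~\ref{sec:LE} verifies this bound in three regimes and ends with the main theorem and examples. The two appendices contain the proof of the decompositions and the estimate on the sphere bundle.

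\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $\|\cdot\|$ for the operator norm and $\beta=\beta(\sigma)$ for the smallest singular value of $\sigma$. As in \cite{BG25}, $T_{\theta,\kappa}$ is the set of invertible matrices with $\kappa\le\|\sigma\|\le\theta\beta(\sigma)$. The unit sphere $\Sph\subset\R^d$ carries the uniform probability measure $\mathrm{d}u$. For a compact set $\cA$ we put $|\cA|=\max_{x\in\cA}|x|$. The letter $C$ denotes constants that may change from line to line and never depend on $\sigma$.

\subsection{Fractional Brownian motion}
Let $(\Omega,\cF,\P)$ be the space of a two-sided Wiener process $W$ in $\R^d$, with the Wiener shifts $\theta_t$. Each $\theta_t$ with $t\neq0$ is ergodic. Let $\cF_t$ be the completed $\sigma$-algebra generated by the increments of $W$ before time $t$. As in \cite{Hai05,BG25}, we realize $B=B^H$ through the Mandelbrot--van Ness formula
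\[
B_t=\frac1{\alpha_H}\int_\R\big((t-u)_+^{H-1/2}-(-u)_+^{H-1/2}\big)\dd W_u,
\]
where $\alpha_H$ is such that each coordinate of $B_1$ has variance one. We use the version which satisfies $B_{s+t}(\omega)=B_s(\omega)+B_t(\theta_s\omega)$ on an invariant set of full measure. The next lemma is proved in Appendix~\ref{app:split}.

\begin{lemma}\label{lem:split}
Let $s\in\R$ and $\tau>0$. The following decompositions hold for $t\in[s,s+\tau]$.
\begin{enumerate}
\item[1)] With $k_H=(\alpha_H(H+\frac12))^{-1}$ and $g(t)=((t-s)/\tau)^{H+1/2}$,
\[
B_t-B_s=R_t+k_H\tau^Hg(t)\,\xi,
\]
where $R$ is continuous and $\xi$ is a standard Gaussian vector independent of $(\cF_s,R)$.
\item[2)] Let $H\le1/2$. There is $\bar k_H>0$ such that, on an extension of the probability space,
\[
\sigma(B_t-B_s)=\gamma_t+\sqrt{2\nu}\,\hat W_t,\qquad 2\nu=\bar k_H\beta^2\tau^{2H-1},
\]
where $\gamma$ is continuous and $\hat W$ is a standard Brownian motion started at time $s$ and independent of $(\cF_s,\gamma)$.
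\end{enumerate}
\end{lemma}

\section{Stochastic differential equations driven by fractional Brownian motion}\label{sec:sde}

The following assumption is in force throughout. It involves no growth condition.

\begin{assumption}\label{ass:D}
The drift $F\in C^1(\R^d,\R^d)$ satisfies \eqref{diss} with constants $C_1,C_2,C_3>0$.
\end{assumption}

Set $A=\sqrt{C_1(C_2+C_3)}$ and $r=A/C_2$. Since $\min\{a,b\}\le\sqrt{ab}$, we have
\begin{equation}\label{dissA}
\langle F(x)-F(y),x-y\rangle\le A|x-y|-C_2|x-y|^2.
\end{equation}

\subsection{The random dynamical system and its attractor}

\begin{lemma}\label{lem:path}
For every continuous path $\gamma$ with $\gamma_0=0$, the equation $y_t=x+\int_0^tF(y_s)\dd s+\gamma_t$ has a unique global solution, and the following hold.
\begin{enumerate}
\item[1)] The map $x\mapsto y_t$ is injective and $C^1$. Its derivative solves $\dot J_t=\D F(y_t)J_t$, and $\|J_t\|\le e^{C_3t}$, $\det J_t>0$.
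\item[2)] If $y'$ is the solution with data $(x',\gamma')$ and $k=\gamma-\gamma'$ is absolutely continuous, then
\begin{equation}\label{twopoint}
|y_t-y'_t|\le r+e^{-C_2t}(|x-x'|-r)+\int_0^t|\dot k_s|\dd s.
\end{equation}
\item[3)] If $[0,t]$ is a union of $n$ consecutive intervals on each of which $\gamma$ oscillates by at most $1$, then $|y_t|\le|x|+n+t\,(A+\max_{|z|\le1}|F(z)|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After subtracting $\gamma$ we have an ODE with locally Lipschitz coefficients. On an interval $[t_i,t_{i+1}]$ as in 3), put $z_t=y_t-(\gamma_t-\gamma_{t_i})$. By \eqref{dissA}, $\frac{\mathrm d}{\mathrm dt}|z_t|\le A+|F(\gamma_t-\gamma_{t_i})|$ almost everywhere. This gives 3) and global existence. Statement 1) is standard, since $\langle\D F(x)u,u\rangle\le C_3|u|^2$. Finally, \eqref{dissA} gives $\frac{\mathrm d}{\mathrm dt}|y-y'|\le A-C_2|y-y'|+|\dot k|$, which implies 2).
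\end{proof}

Taking $\gamma=\sigma B(\omega)$, we obtain a $C^1$ random dynamical system $\Phi^t_\omega(x)$ over $(\Omega,\cF,\P,\theta)$. Under the hypotheses of \cite{BG25} it is the system constructed there.

\begin{proposition}\label{prop:attr}
For every $\sigma$, the system $\Phi$ has a compact, $\cF_0$-measurable pullback attractor $\cA$. That is, $\Phi^t_\omega(\cA(\omega))=\cA(\theta_t\omega)$, and $\sup_{x\in E}\dist(\Phi^t_{\theta_{-t}\omega}(x),\cA(\omega))\to0$ almost surely for every bounded set $E$. Moreover, $|\cA|$ has moments of all orders and $\diam\cA\le r$.
\end{proposition}

\begin{proof}
Put $G(\omega)=r+\sup_{0\le s\le t\le1}|\Phi^{t-s}_{\theta_s\omega}(0)|$. In Lemma~\ref{lem:path}\,3) we can take $n\le1+\|\sigma B\|_{H/2}^{2/H}$, where $\|\cdot\|_{H/2}$ is the H\"older seminorm on $[0,1]$. Hence $G$ has moments of all orders. Applying \eqref{twopoint} between consecutive integer times gives
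\[
|\Phi^t_{\theta_{-t}\omega}(x)|\le e^{-C_2t}|x|+\sum_{j\ge0}e^{-C_2j}G(\theta_{-j-1}\omega).
\]
So a ball whose radius has moments of all orders absorbs every bounded set. By \cite[Theorem 3.11]{CF94}, a compact absorbing set contains a pullback attractor, and this attractor is measurable with respect to the completed past. Invariance and \eqref{twopoint} give $\diam\cA(\omega)\le r+2e^{-C_2t}|\cA(\theta_{-t}\omega)|$, and the last term tends to zero in probability.
\end{proof}

An \emph{invariant measure} is a probability measure $\mu$ on $\R^d\times\Omega$ with marginal $\P$ which is preserved by the maps $(x,\omega)\mapsto(\Phi^t_\omega(x),\theta_t\omega)$. By subadditivity, the limit
\begin{equation}\label{deflambda}
\lambda_1(\mu)=\lim_{t\to\infty}\frac1t\int\log\|\D\Phi^t_\omega(x)\|\dd\mu=\inf_{t>0}\frac1t\int\log\|\D\Phi^t_\omega(x)\|\dd\mu
\end{equation}
exists in $[-\infty,C_3]$. For ergodic $\mu$ it is the top exponent of the multiplicative ergodic theorem \cite{Arn98}. The exponent studied in \cite{BG25} is $\lambda_1(\mu)$ for an ergodic invariant measure whose disintegration $\mu_\omega$ is $\cF_0$-measurable.

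\subsection{A criterion for synchronization}

\begin{definition}\label{def:sync}
We say that $\Phi$ \emph{synchronizes with rate} $c>0$ if the following hold.
\begin{enumerate}
\item[1)] The attractor is a single point $a(\omega)$, and $\delta_{a(\omega)}(\mathrm{d}x)\P(\mathrm{d}\omega)$ is the only invariant measure.
\item[2)] The top Lyapunov exponent $\lambda_1^\sigma$ of this measure satisfies $\lambda_1^\sigma\le-c$.
\item[3)] Almost surely, for every bounded set $E\subset\R^d$,
\[
\limsup_{t\to\infty}\frac1t\log\sup_{x\in E}\Big(\|\D\Phi^t_\omega(x)\|+|\Phi^t_\omega(x)-a(\theta_t\omega)|\Big)\le\lambda_1^\sigma .
\]
\end{enumerate}
\end{definition}

We call a random point $X$ \emph{admissible} if it is $\cF_0$-measurable and $\dist(X,\cA)\le r$. In this case \eqref{twopoint} gives
\begin{equation}\label{near}
\dist(\Phi^t_\omega(X),\cA(\theta_t\omega))\le r\qquad\text{for all }t\ge0.
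\end{equation}

\begin{proposition}\label{prop:crit}
There is a constant $K_d\ge1$ with the following property. Let $c,T>0$ satisfy $K_de^{-cT}<1$, and suppose that
\begin{equation}\label{crit}
\big(\E\|\D\Phi^T(X)\|^{d+1}\big)^{1/(d+1)}\le e^{-cT}\qquad\text{for every admissible }X.
\end{equation}
Then $\Phi$ synchronizes with rate $c$.
\end{proposition}

\begin{proof}
Let $a$ be an $\cF_0$-measurable selection of $\cA$ and put $\varrho=\diam\cA\le r$. For $|z|\le1$ the point $a+\varrho z$ is admissible, and these points cover $\cA$. Let $m$ be the normalized Lebesgue measure on the unit ball. Morrey's inequality in $W^{1,d+1}$ gives a constant $K_d$ such that $\varrho(\theta_T\omega)\le e^{G(\omega)}\varrho(\omega)$, where
\[
G=\log K_d+\frac1{d+1}\log\int\|\D\Phi^T(a+\varrho z)\|^{d+1}\,m(\mathrm{d}z).
\]
The variable $G$ is bounded above, and $\E G\le\log K_d-cT<0$ by Jensen's inequality. By Birkhoff's theorem, $\varrho(\theta_{nT}\omega)\to0$ almost surely. Since $\theta_T$ preserves $\P$, we get $\varrho=0$.

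Under any invariant measure, $|x-a(\omega)|$ has the same law as $|\Phi^t_\omega(x)-a(\theta_t\omega)|$. The latter tends to zero in probability, because $\cA$ attracts bounded sets. This proves 1). Statement 2) follows from \eqref{deflambda} and \eqref{crit} with $X=a$.

For 3), fix $\lambda\in(\lambda_1^\sigma,0)$ and choose $S>0$ with $\E\log\|\D\Phi^S(a)\|<\lambda S$. By monotone convergence there is $\eta>0$ such that $g=\log\max_{|x-a|\le\eta}\|\D\Phi^S(x)\|$ satisfies $\E g<\lambda S$. By Birkhoff's theorem,
\[
Q(\omega)=\sup_{n\ge0}\sum_{0\le j<n}\big(g(\theta_{jS}\omega)-\lambda S\big)\in[0,\infty)\quad\text{almost surely.}
\]
Let $U(\omega)$ be the closed ball of radius $\eta e^{-Q(\omega)}$ around $a(\omega)$. By induction on $n$, every $x\in U(\omega)$ satisfies $|\Phi^{nS}_\omega(x)-a(\theta_{nS}\omega)|\le\eta$ and $\|\D\Phi^{nS}_\omega(x)\|\le e^{Q(\omega)+n\lambda S}$. For a ball $E$ we have
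\[
\P\big(\Phi^{nS}_\omega(E)\subset U(\theta_{nS}\omega)\big)=\P\big(\Phi^{nS}_{\theta_{-nS}\omega}(E)\subset U(\omega)\big)\longrightarrow1,
\]
so almost surely the first inclusion holds for some $n$. Together with $\|\D\Phi^t\|\le e^{C_3t}$, this gives $\limsup_t t^{-1}\log\sup_E\|\D\Phi^t\|\le\lambda$. Now let $\lambda\downarrow\lambda_1^\sigma$ and let $E$ run through the centered balls of integer radius. The bound on the distance follows by applying the mean value theorem in a ball that also contains $a(\omega)$.
\end{proof}

\section{Lyapunov exponents}\label{sec:LE}

We now verify \eqref{crit} for large noise in three regimes.

\subsection{Drifts with bounded derivative}

\begin{proposition}\label{prop:lip}
Suppose that $\|\D F\|\le M$ and that $\sigma$ is invertible. For $p\ge1$ and $0<\tau\le1/(2M)$ set
\[
c_p=C_2-\frac{C_1}{4k_H^2\beta^2\tau^{2H}}-\Big(6+\frac p2\Big)M^2\tau .
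\]
Then for all $\cF_0$-measurable $X\in\R^d$ and $v\in\Sph$, and all $t\ge0$,
\[
\E\big[\,|\D\Phi^t(X)v|^p\,\big|\,\cF_0\big]\le e^{2p}e^{-pc_pt}.
\]
\end{proposition}

\begin{proof}
Put $Y_t=\Phi^t(X)$, $v_t=\D\Phi^t(X)v$, $u_t=v_t/|v_t|$ and $q_t=\langle\D F(Y_t)u_t,u_t\rangle$. Then $\log|v_t|=\int_0^tq_s\dd s$, and $|q_t|\le M$, $|\dot u_t|\le M$.

\emph{Step 1: averaging along the tangent vector.} Fix $s\ge0$ and set $u=u_s$. Freezing the direction gives
\begin{equation}\label{freeze}
q_{s+\tau}\le\langle\D F(Y_{s+\tau})u,u\rangle+2M^2\tau .
\end{equation}
Apply Lemma~\ref{lem:split}\,1), and put $e=\sigma^{-1}u/|\sigma^{-1}u|$ and $\zeta=\langle\xi,e\rangle$. We condition on $\cF_s$, $R$ and $\xi-\zeta e$. Then $\zeta$ is a standard normal variable, and the noise on $[s,s+\tau]$ is a fixed path plus $\ell g(t)\zeta u$, where
\[
\ell=k_H\tau^H/|\sigma^{-1}u|\ge k_H\beta\tau^H .
\]
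Write $Y_{s+\tau}=\Psi(\zeta)$. We have $\partial_\zeta Y_t=\ell g(t)u+\int_s^t\D F(Y_{t'})\partial_\zeta Y_{t'}\dd t'$ and $M\tau\le1/2$. Hence $|\partial_\zeta Y_t|\le2\ell$ and
\begin{equation}\label{psiprime}
|\Psi'(\zeta)-\ell u|\le2M\tau\ell .
\end{equation}
Let $\E_\zeta$ denote integration in $\zeta$. By \eqref{psiprime}, Gaussian integration by parts and symmetry,
\begin{align*}
\E_\zeta\langle\D F(\Psi)u,u\rangle&\le\frac1\ell\,\E_\zeta\frac{\mathrm d}{\mathrm d\zeta}\langle F(\Psi),u\rangle+2M^2\tau\\
&=\frac1{2\ell}\,\E_\zeta\big[\zeta\langle F(\Psi(\zeta))-F(\Psi(-\zeta)),u\rangle\big]+2M^2\tau .
\end{align*}
By \eqref{psiprime} again, $\Psi(\zeta)$ is within distance $4M\tau\ell|\zeta|$ of $\Psi(-\zeta)+2\ell\zeta u$. Applying \eqref{diss} to the points $\Psi(-\zeta)+2\ell\zeta u$ and $\Psi(-\zeta)$, we obtain
\[
\zeta\langle F(\Psi(\zeta))-F(\Psi(-\zeta)),u\rangle\le\frac{C_1}{2\ell}-2C_2\ell\zeta^2+4M^2\tau\ell\zeta^2 .
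\]
Together with \eqref{freeze}, this yields
\[
\E[q_{s+\tau}\mid\cF_s]\le-C_2+\frac{C_1}{4k_H^2\beta^2\tau^{2H}}+6M^2\tau .
\]

\emph{Step 2: moments.} By Step 1 and Hoeffding's lemma, $\E[e^{p\tau q_{s+\tau}}\mid\cF_s]\le e^{-pc_p\tau}$. Jensen's inequality and successive conditioning give, for $n\ge0$,
\[
\E\Big[\exp\Big(p\int_\tau^{(n+1)\tau}q_s\dd s\Big)\,\Big|\,\cF_0\Big]\le\frac1\tau\int_0^\tau\E\Big[\prod_{j=1}^ne^{p\tau q_{s+j\tau}}\,\Big|\,\cF_0\Big]\dd s\le e^{-pc_pn\tau}.
\]
Take $n=\max\{\lfloor t/\tau\rfloor-1,0\}$. The rest of $[0,t]$ has length $t-n\tau\le2\tau$, and there we use $q\le M$. Since $c_p\le C_2\le M$, the resulting bound is at most $e^{4pM\tau}e^{-pc_pt}\le e^{2p}e^{-pc_pt}$.
\end{proof}

\subsection{Drifts of polynomial growth}\label{sec:poly}

\begin{assumption}\label{ass:poly}
We have $H\le1/2$, and there are $C_F>0$ and $N\ge1$ such that
\[
|F(x)|+\|\D F(x)\|\le C_F(1+|x|)^N\quad\text{for all }x,\qquad\text{and}\qquad\|\sigma\|\le\beta^{1+1/(10N)}.
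\]
\end{assumption}

In this subsection Assumption~\ref{ass:poly} holds, $\beta$ is large and $T\in\N$ is fixed. We write $Y_t=\Phi^t(X)$ for an admissible $X$, and $J_{s,t}$ for the linearized flow along $Y$ from time $s$ to time $t$. Constants may depend on $F,H,d,T$, and all estimates are uniform in $X$ and $\sigma$. We set
\[
\ell=\beta^{1/(10N)},\qquad\tau=\lceil(\beta/\ell)^{1/H}\rceil^{-1},\qquad\rho=\ell^5,
\]
so that
\begin{equation}\label{scales}
\ell/2\le\beta\tau^H\le\ell,\qquad\|\sigma\|\tau^H\le\ell^2,\qquad\rho^{2N}=\beta\le1/\tau\le2\beta^{1/H}.
\end{equation}
We cut $[0,T]$ into windows of length $\tau$ and put $J_j=J_{j\tau,(j+1)\tau}$. The aim is to show that most of the matrices $J_j$ are contractions. The tool is the following estimate, proved in Appendix~\ref{app:FK}. It does not involve the size of $F$ or $\D F$.

\begin{proposition}\label{prop:FK}
Let Assumption~\ref{ass:D} hold, and let $\nu,p,\tau>0$. Let $\gamma$ be a deterministic continuous path with $\gamma_0=0$ and $\hat W$ a standard Brownian motion. Denote by $Z^y$ the solution at time $\tau$ of the equation in Lemma~\ref{lem:path} with initial value $y$ and driving path $\gamma+\sqrt{2\nu}\hat W$, and by $J^y$ its derivative in $y$. Then for every open ball $O$,
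\[
\int_O\int_\Sph\E\big[\det J^y\,|J^yu|^{p-d/2}\,\one_O(Z^y)\big]\dd u\dd y\le\operatorname{vol}(O)\exp\Big(-pC_2\tau+\frac{p^2A^2\tau}{4\nu}\Big).
\]
\end{proposition}

To use it, we need to know that $\det J_j$ is rarely small. We first show that the drift hardly moves the solution during a typical window.

\begin{lemma}\label{lem:energy}
We have $\sup_{t\ge0}\|Y_t\|_{L^2}\le C\beta^{1/H}$ and $\displaystyle\E\int_0^T|F(Y_t)|\dd t\le\frac C{\ell\tau}$.
\end{lemma}

\begin{proof}
By \eqref{near} and Proposition~\ref{prop:attr}, $|Y_t|$ differs from $|\cA(\theta_t\omega)|$ by at most $2r$. Hence $m=\inf_{t\ge0}\|Y_t\|_{L^2}$ is finite, and $\|Y_t\|_{L^2}\le m+4r$ for all $t\ge0$. Fix a window $[s,s+\tau]$ and put $n_t=\sigma(B_t-B_s)$.

\emph{Step 1: the correlation between solution and noise.} We claim that
\begin{equation}\label{corr}
\E\langle Y_{s+\tau},n_{s+\tau}\rangle\le C\ell^4 .
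\end{equation}
Let $\xi=\tau^{-H}(B_{s+\tau}-B_s)$. Gaussian regression gives $B_t=B^\perp_t+h(t)\xi$ for $t\in\R$, where $B^\perp$ is independent of $\xi$ and
\[
h(t)=\tfrac12\tau^{-H}\big(|t-s|^{2H}-|t-s-\tau|^{2H}\big)+\text{const}.
\]
The function $h$ is locally absolutely continuous, and it is monotone on the window and on each of the two complementary half-lines. Since $H\le1/2$, its total variation on $\R$ is at most $2\tau^H$.

Let $Y^\perp$ be the solution driven by $\sigma B^\perp$ and started from $0$ at time $-S<0$. By \eqref{near}, $Y_{s+\tau}$ is within distance $r$ of the image of a point of $\cA(\theta_{-S}\omega)$. Therefore \eqref{twopoint} and \eqref{scales} give
\[
|Y_{s+\tau}-Y^\perp_{s+\tau}|\le2r+e^{-C_2S}|\cA(\theta_{-S}\omega)|+2\ell^2|\xi| .
\]
By independence, $\E\langle Y^\perp_{s+\tau},n_{s+\tau}\rangle=0$. Since $|n_{s+\tau}|\le\ell^2|\xi|$, letting $S\to\infty$ proves \eqref{corr}.

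\emph{Step 2: an energy inequality.} Put $V_t=Y_t-n_t$ and $z_t=-\rho F(Y_t)/|F(Y_t)|$, with $z_t=0$ if $F(Y_t)=0$. We apply \eqref{diss} to the points $Y$ and $n+z$, whose difference is $V-z$. This gives
\[
\langle F(Y),V\rangle\le-\rho|F(Y)|+|F(n+z)|\,|V-z|+C_1-C_2|V-z|^2 .
\]
By Young's inequality and $|V-z|^2\ge\frac12|Y|^2-|n+z|^2$,
\[
\frac{\mathrm d}{\mathrm dt}|V_t|^2\le-2\rho|F(Y_t)|-\frac{C_2}2|Y_t|^2+C(1+\rho+|n_t|)^{2N}.
\]
By \eqref{scales}, the expectation of the last term is at most $C\rho^{2N}\le C/\tau$. Moreover, $V_s=Y_s$ and $|V_{s+\tau}|^2\ge|Y_{s+\tau}|^2-2\langle Y_{s+\tau},n_{s+\tau}\rangle$. We integrate over the window, use \eqref{corr}, and sum over the $T/\tau$ windows:
\[
2\rho\,\E\int_0^T|F(Y_t)|\dd t+\frac{C_2T}2m^2\le\E|Y_0|^2-\E|Y_T|^2+\frac{C\ell^4}\tau\le8rm+16r^2+\frac{C\ell^4}\tau .
\]
The term $8rm$ can be absorbed on the left. Both claims follow, since $\rho=\ell^5$ and $\ell^4\le1/\tau\le2\beta^{1/H}$.
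\end{proof}

For $1\le j<T/\tau$ and $s=j\tau$, we apply Lemma~\ref{lem:split}\,2) on the double window $[s-\tau,s+\tau]$. On this interval the noise is $\gamma+\sqrt{2\nu}\hat W$, and by \eqref{scales}
\begin{equation}\label{nu}
C^{-1}\ell^2\le\nu\tau\le C\ell^2 .
\end{equation}

\begin{lemma}\label{lem:det}
We have $\tau\sum_{1\le j<T/\tau}\P(\det J_j<4^{-d})\to0$ as $\beta\to\infty$.
\end{lemma}

\begin{proof}
Fix $j$, let $s=j\tau$, and put $\xi=\tau^{-1/2}(\hat W_s-\hat W_{s-\tau})$. Then $\hat W$ is the sum of a process independent of $\xi$ and of $\sqrt\tau\,g(t)\xi$, where $g$ increases linearly from $0$ to $1$ on $[s-\tau,s]$ and equals $1$ afterwards. Consider
\[
\Delta_j=\int_{s-\tau}^{s+\tau}F(Y_t)\dd t=Y_{s+\tau}-Y_{s-\tau}-\sigma(B_{s+\tau}-B_{s-\tau})
\]
as a function of $\xi$, with everything else fixed. By variation of constants,
\[
\D_\xi\Delta_j=\sqrt{2\nu\tau}\;\frac1\tau\int_{s-\tau}^s(J_{t,s+\tau}-I)\dd t,
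\]
which is bounded. Lemma~\ref{lem:energy} gives $\|\Delta_j\|_{L^2}\le C\beta^{1/H}$. We integrate by parts, distinguish whether $|\xi|\le\ell$ or not, and use \eqref{nu}:
\begin{equation}\label{trace}
\E\,\frac1\tau\int_{s-\tau}^s\tr(I-J_{t,s+\tau})\dd t=-\frac{\E\langle\xi,\Delta_j\rangle}{\sqrt{2\nu\tau}}\le C\,\E|\Delta_j|+C\beta^{1/H}e^{-\ell^2/8}.
\end{equation}

The matrices $\hat J_t=e^{-2C_3\tau}J_{t,s+\tau}$ have norm at most one. Hence their Hilbert--Schmidt distance to the identity satisfies $\|I-\hat J_t\|_{\mathrm{HS}}^2\le2\tr(I-\hat J_t)$. In particular these traces are nonnegative. If their average over $t\in[s-\tau,s]$ is at most $1/8$, then $\|I-\hat J_t\|\le1/2$ for some $t$. For this $t$ and small $\tau$,
\[
\det J_j=\frac{\det J_{t,s+\tau}}{\det J_{t,s}}\ge2^{-d}e^{-dC_3\tau}\ge4^{-d}.
\]
Markov's inequality and \eqref{trace} therefore give
\[
\P(\det J_j<4^{-d})\le C\big(\tau+\E|\Delta_j|+\beta^{1/H}e^{-\ell^2/8}\big).
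\]
Finally, $\tau\sum_j\E|\Delta_j|\le C/\ell$ by Lemma~\ref{lem:energy}, and $\ell$ is a positive power of $\beta$.
\end{proof}

\begin{proposition}\label{prop:poly}
Let $0<c<C_2$ and $T\in\N$. If Assumption~\ref{ass:poly} holds and $\beta$ is large enough, then $(\E\|\D\Phi^T(X)\|^{d+1})^{1/(d+1)}\le2e^{-cT}$ for every admissible $X$.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the number of indices $0\le j<T/\tau$ with $\|J_j\|>e^{-c\tau}$. Then
\[
\|\D\Phi^T(X)\|\le\exp\big(-cT+(c+C_3)\tau\mathcal N\big),\qquad\tau\mathcal N\le T.
\]
It therefore suffices to show that $\tau\E\mathcal N\to0$. Let $O$ be the centered open ball of radius $\Lambda=\beta^{1+1/H}$. The equation, Lemma~\ref{lem:energy} and $\|\sigma\|\le\beta^{1/H}$ give $\E\sup_{[0,T]}|Y|\le C\beta^{1/H}$. So $Y$ stays in $O$ up to time $T$ with probability tending to one. In view of Lemma~\ref{lem:det}, it remains to show that the events
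\[
E_j=\big\{\|J_j\|>e^{-c\tau},\ \det J_j\ge4^{-d},\ Y_t\in O\text{ for }|t-j\tau|\le\tau\big\}
\]
have probability tending to zero, uniformly in $1\le j<T/\tau$. Fix $j$, let $s=j\tau$, and condition on $\cF_{s-\tau}$ and $\gamma$. Below, $C$ may also depend on $c$.

\emph{Step 1: bad starting points have small volume.} Let $Z^y$ and $J^y$ be as in Proposition~\ref{prop:FK}, for the solution started from $y$ at time $s$. Put
\[
\pi(y)=\P\big(\|J^y\|>e^{-c\tau},\ \det J^y\ge4^{-d},\ Z^y\in O\big),
\]
where the probability refers to the increments of $\hat W$ after time $s$. Choose $p=2\nu(C_2-c)/A^2$. By \eqref{scales} and \eqref{nu}, $q=p-d/2\ge1$ for large $\beta$, and $p\le C\beta^C$.

For any matrix $J$ there is $e\in\Sph$ with $|Ju|\ge\|J\|\,|\langle u,e\rangle|$ for all $u$. Integrating over the cap $\langle u,e\rangle\ge1-1/(2q)$ gives $\int_\Sph|Ju|^q\dd u\ge C^{-1}q^{-d}\|J\|^q$. Proposition~\ref{prop:FK} and \eqref{nu} now yield
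\begin{equation}\label{badvol}
\int_O\pi(y)\dd y\le Cp^d\Lambda^d\exp\Big(-p(C_2-c)\tau+\frac{p^2A^2\tau}{4\nu}\Big)=Cp^d\Lambda^d\,e^{-\nu\tau(C_2-c)^2/A^2}\le C\beta^Ce^{-\ell^2/C}.
\end{equation}

\emph{Step 2: the solution avoids sets of small volume.} On $O$ the drift has Lipschitz constant at most $M_\Lambda=C_F(1+\Lambda)^N$. Put
\[
\tau_1=\min\{\tau,1/(4M_\Lambda)\},\qquad\ell_1=\sqrt{2\nu\tau_1},\qquad\zeta=\tau_1^{-1/2}(\hat W_s-\hat W_{s-\tau_1}).
\]
Note that $1/\ell_1\le C\beta^C$. We condition further on $\hat W$ before time $s-\tau_1$ and on its bridge over $[s-\tau_1,s]$. Then $\zeta$ is a standard Gaussian vector and $Y_s=\Psi(\zeta)$ for a continuous map $\Psi$.

Let $\Gamma$ be the set of values of $\zeta$ for which $Y$ stays in $O$ during $[s-\tau_1,s]$. For $\zeta,\zeta'\in\Gamma$, the difference $\delta$ of the two solutions satisfies
\[
\Big|\delta_t-\frac{t-s+\tau_1}{\tau_1}\,\ell_1(\zeta-\zeta')\Big|\le\frac14\sup_{[s-\tau_1,s]}|\delta|,\qquad t\in[s-\tau_1,s].
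\]
Hence $\sup|\delta|\le\frac43\ell_1|\zeta-\zeta'|$ and $|\Psi(\zeta)-\Psi(\zeta')|\ge\frac23\ell_1|\zeta-\zeta'|$. So $\Psi|_\Gamma$ has an inverse with Lipschitz constant at most $2/\ell_1$. Since the Gaussian density is at most one, the conditional probability of $E_j$ is at most
\[
\int_\Gamma\pi(\Psi(\zeta))\dd\zeta\le(2/\ell_1)^d\int_O\pi(y)\dd y .
\]
By \eqref{badvol}, $\P(E_j)\le C\beta^Ce^{-\ell^2/C}$, which tends to zero.
\end{proof}

\subsection{Eventually monotone drifts and degenerate noise}\label{sec:mono}

\begin{assumption}\label{ass:mono}
We have $F\in C^1(\R^d,\R^d)$, and there are $R,C_4>0$ such that $\langle\D F(x)u,u\rangle\le-C_4$ for all $|x|\ge R$ and $u\in\Sph$.
\end{assumption}

This follows from the eventual strict monotonicity in \cite[Assumption 5.1]{BG25}, and it contains no growth condition. By continuity, $\langle\D F(x)u,u\rangle\le C_3$ on $\R^d\times\Sph$ for some $C_3>0$. A segment meets the ball of radius $R$ in length at most $2R$, so Assumption~\ref{ass:D} holds with any $C_2<C_4$. Let
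\[
\mathcal O_t(\omega)=\sup_{x\in\R^d}\int_0^t\one\{|\Phi^s_\omega(x)|\le R\}\dd s .
\]
Differentiating $\log|\D\Phi^t_\omega(x)v|$ in $t$ gives
\begin{equation}\label{occ}
\sup_{x\in\R^d}\|\D\Phi^t_\omega(x)\|\le\exp\big(-C_4t+(C_3+C_4)\mathcal O_t(\omega)\big).
\end{equation}

\begin{proposition}\label{prop:mono}
Let Assumption~\ref{ass:mono} hold, let $H\in(0,1)$ and $\varepsilon>0$. If $\|\sigma\|$ is large enough, then $\E\mathcal O_t\le\varepsilon(t+1)$ for all $t\ge0$, and $\limsup_{t\to\infty}\mathcal O_t/t\le\varepsilon$ almost surely.
\end{proposition}

\begin{proof}
Fix $\ell\ge1$ and put $\tau=(\ell/\|\sigma\|)^{1/H}$. Let $\|\sigma\|$ be so large that $\tau\le1$ and
\[
\tau\max_{|x|\le2R+\ell^2}|F(x)|\le R.
\]
The process $\hat B_t=\tau^{-H}B_{\tau t}$ is again an fbm. Choose $e\in\Sph$ with $|\sigma z|\ge\|\sigma\|\,|\langle e,z\rangle|$ for all $z$, and define
\[
\chi=\one\{\osc_{[0,1]}\hat B\ge\ell\}+\Big(\int_0^1\!\!\int_0^1\one\big\{|\langle e,\hat B_t-\hat B_{t'}\rangle|\le3R/\ell\big\}\dd t\dd t'\Big)^{1/2}.
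\]
We claim that $\mathcal O_\tau\le\tau\chi$. We may assume that $\osc_{[0,1]}\hat B<\ell$. Consider any solution $Y$ which visits the ball $\{|x|\le R\}$ during $[0,\tau]$, and let $t_0$ be its first visit. As long as $|Y|\le2R+\ell^2$, the drift moves it by at most $R$ and the noise by less than $\ell^2$. Hence $|Y|<2R+\ell^2$ on all of $[t_0,\tau]$. Any two times $t,t'\le\tau$ at which $|Y|\le R$ therefore satisfy $|\sigma(B_t-B_{t'})|\le3R$. So the square of the fraction of time spent in the ball is bounded by the double integral, which proves the claim.

The variable $\langle e,\hat B_t-\hat B_{t'}\rangle$ has density at most $|t-t'|^{-H}$, which is integrable over $[0,1]^2$. By Markov's and Jensen's inequalities, $\E\chi\le C\ell^{-1/2}$, with $C$ depending only on $R,H,d$. Choose $\ell$ so that this is at most $\varepsilon$. Both statements now follow from $\mathcal O_t\le\tau\sum_{0\le j<t/\tau}\chi\circ\theta_{j\tau}$ and Birkhoff's theorem.
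\end{proof}

\subsection{Negativity of the top Lyapunov exponent}

\begin{theorem}\label{thm:main}
In each of the following three cases there is $\kappa=\kappa(F,H,c)$ such that the system generated by \eqref{sde} synchronizes with rate $c$ in the sense of Definition~\ref{def:sync}. In particular, $\lambda_1^\sigma\le-c<0$.
\begin{enumerate}
\item[(a)] Assumption~\ref{ass:D} holds, $\D F$ is bounded, $H\in(0,1)$, $0<c<C_2$ and $\beta(\sigma)\ge\kappa$.
\item[(b)] Assumptions~\ref{ass:D} and \ref{ass:poly} hold, $0<c<C_2$ and $\beta(\sigma)\ge\kappa$.
\item[(c)] Assumption~\ref{ass:mono} holds, $H\in(0,1)$, $0<c<C_4$ and $\|\sigma\|\ge\kappa$.
\end{enumerate}
In case (c) the contraction is uniform over the whole space:
\[
\limsup_{t\to\infty}\frac1t\log\sup_{x\ne y}\frac{|\Phi^t_\omega(x)-\Phi^t_\omega(y)|}{|x-y|}\le-c\quad\text{almost surely.}
\]
\end{theorem}

\begin{proof}
Choose $c'>c$ with $c'<C_2$ in cases (a) and (b), and $c'<C_4$ in case (c). Fix $T\in\N$ so large that $de^2e^{-c'T}\le e^{-cT}<1/K_d$. By Proposition~\ref{prop:crit}, it suffices to show that for large $\kappa$ and every admissible $X$,
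\[
\big(\E\|\D\Phi^T(X)\|^{d+1}\big)^{1/(d+1)}\le de^2e^{-c'T}.
\]
In case (a) we apply Proposition~\ref{prop:lip} to the $d$ coordinate vectors, with $p=d+1$ and $\tau=\beta^{-2/(1+2H)}$. For this choice $c_p\to C_2$ as $\beta\to\infty$. Case (b) is Proposition~\ref{prop:poly}. In case (c) we use \eqref{occ}, the bound $\mathcal O_T\le T$, and the fact that $\E\mathcal O_T\to0$ as $\|\sigma\|\to\infty$ by Proposition~\ref{prop:mono}. The last assertion follows from \eqref{occ} and the almost sure statement of that proposition.
\end{proof}

\begin{corollary}\label{cor:main}
Let $F\in C^1$ satisfy \cite[Assumption 4.1]{BG25}. That is, \eqref{diss} holds, $F$ and $\D F$ grow at most polynomially, and $\D F$ is bounded if $H>1/2$. Then for all $\theta\ge1$ and $0<c<C_2$ there is $\kappa$ such that $\Phi$ synchronizes with rate $c$ for every $\sigma\in T_{\theta,\kappa}$.
\end{corollary}

\begin{proof}
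For $\sigma\in T_{\theta,\kappa}$ we have $\beta\ge\kappa/\theta$, and hence $\|\sigma\|\le\theta\beta\le\beta^{1+1/(10N)}$ if $\kappa$ is large. Apply case (a) if $H>1/2$ and case (b) if $H\le1/2$.
\end{proof}

For bounded derivative the result is quantitative.

\begin{corollary}\label{cor:quant}
Let Assumption~\ref{ass:D} hold, $\|\D F\|\le M$, and let $\sigma$ be invertible. Let $\mu$ be an invariant measure with $\cF_0$-measurable disintegration, such as the one of \cite{BG25}.
\begin{enumerate}
\item[1)] If $\displaystyle\beta^2\ge\frac{C_1}{k_H^2C_2}\Big(\frac{26M^2}{C_2}\Big)^{2H}$, then $\lambda_1(\mu)\le-C_2/2$.
\item[2)] If $\beta^{2/(1+2H)}\ge2M$, then $\displaystyle\lambda_1(\mu)\le-C_2+\Big(\frac{C_1}{4k_H^2}+7M^2\Big)\beta^{-2/(1+2H)}$.
\item[3)] Let $p\ge1$ and $0<c<C_2$. If $\beta$ is large enough, then for all $x\in\R^d$ and $t\ge0$,
\[
\|\Phi^t(x)-a\circ\theta_t\|_{L^p}\le e^{2-ct}\,\|x-a\|_{L^p}.
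\]
In particular, the law of the solution converges exponentially fast to the stationary law in the $p$-Wasserstein distance.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:lip} with $p=1$ gives $\int\|\D\Phi^t_\omega(x)\|\dd\mu\le de^{2-c_1t}$, and therefore $\lambda_1(\mu)\le-c_1$. Take $\tau=C_2/(26M^2)$ for 1) and $\tau=\beta^{-2/(1+2H)}$ for 2). For 3), use the latter choice of $\tau$, apply Proposition~\ref{prop:lip} along the segment from $a$ to $x$, and conclude by Minkowski's inequality.
\end{proof}

We close with one example for each case. None of them is covered by the main theorem of \cite{BG25}.

\begin{example}
Thomas' vector field \cite{Tho99} is $F(x)=(\sin x_2,\sin x_3,\sin x_1)-bx$ with $0<b<1$. It satisfies \eqref{diss} with any $C_2<b$. It is not eventually monotone, since $\D F$ is periodic and $\D F(0)$ has the eigenvalue $1-b$. Because $\operatorname{div}F=-3b$, we always have $\lambda_1^\sigma\ge-b$. So case (a) shows that $\lambda_1^\sigma\to-b$ as $\beta\to\infty$, for every $H$.
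\end{example}

\begin{example}
Let $F(x)=Lx-(x_1^3,\dots,x_d^3)$ for an arbitrary matrix $L$. This includes the discretized Allen--Cahn equation. Since $\sum_i(x_i^3-y_i^3)(x_i-y_i)\ge|x-y|^4/(4d)$, condition \eqref{diss} holds with every $C_2$. If $d\ge2$ and $L_{11}\ge0$, then $F$ is not eventually strictly monotone, as one sees on the hyperplane $x_1=0$. For $H\le1/2$, case (b) shows that $\lambda_1^\sigma\to-\infty$ as $\|\sigma\|\to\infty$ with bounded condition number.
\end{example}

\begin{example}
The double well $F(x)=x-|x|^2x$ satisfies Assumption~\ref{ass:mono} with every $C_4$. By case (c), $\lambda_1^\sigma\to-\infty$ as $\|\sigma\|\to\infty$ for every $H$, even if the noise acts on one coordinate only.
\end{example}

\begin{remark}
In case (a), $\beta(\sigma)$ cannot be replaced by $\|\sigma\|$. Take $F(x)=(-x_1,\,2\tanh x_2-x_2)$ and $\sigma=\operatorname{diag}(b,0)$. For every $b$ the attractor is a nontrivial segment, and the stationary solution with $x_2=0$ has top exponent $1$.
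\end{remark}

\appendix

\section{Two decompositions of fractional Brownian motion}\label{app:split}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
By stationarity we may take $s=0$. For $t\in[0,\tau]$, the process $B_t$ is the sum of an $\cF_0$-measurable process and of
\[
\tilde B_t=\frac1{\alpha_H}\int_0^t(t-u)^{H-1/2}\dd W_u,
\]
which is independent of $\cF_0$. For 1), take $\xi=\tau^{-1/2}W_\tau$. In each coordinate the covariance of $\tilde B_t$ and $\xi$ is $k_H\tau^Hg(t)$, so the claim follows by Gaussian regression.

For 2), we first show in dimension one that the covariance kernel of $\tilde B$ on $[0,\tau]$ dominates $\bar k_H\tau^{2H-1}$ times that of Brownian motion, in the sense of quadratic forms. For $H=1/2$ this holds with $\bar k_H=1$. Let $H<1/2$. Given $a_i\in\R$ and $t_i\in[0,\tau]$, put
\[
\varphi(u)=\sum_ia_i(t_i-u)_+^{H-1/2},\qquad f(w)=\sum_ia_i\one\{w<t_i\}.
\]
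The variances of $\sum_ia_i\tilde B_{t_i}$ and $\sum_ia_iW_{t_i}$ are $\alpha_H^{-2}\|\varphi\|^2_{L^2(0,\tau)}$ and $\|f\|^2_{L^2(0,\tau)}$, respectively. Euler's beta integral gives
\[
\int_w^\tau(u-w)^{-H-1/2}\varphi(u)\dd u=\frac{\pi}{\cos\pi H}\,f(w).
\]
By Young's convolution inequality,
\[
\frac\pi{\cos\pi H}\,\|f\|_{L^2(0,\tau)}\le\frac{\tau^{1/2-H}}{1/2-H}\,\|\varphi\|_{L^2(0,\tau)},
\]
which is the required domination.

Since $\sigma\sigma^\top\ge\beta^2I$, the covariance kernel of $\sigma\tilde B$ minus that of $\sqrt{2\nu}\,W$ is positive semidefinite. It is therefore the kernel of a centered Gaussian process $R'$. The increments of $R'$ have smaller variance than those of $\sigma\tilde B$, so $R'$ has a continuous version. Thus $\sigma\tilde B$ has the law of $R'+\sqrt{2\nu}\,\hat W$ with independent summands. On an extension of the probability space this can be realized as an identity, with $(R',\hat W)$ independent of $\cF_0$. We set $\gamma=\sigma(B-\tilde B)+R'$.
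\end{proof}

\section{An estimate on the sphere bundle}\label{app:FK}

For $u\in\Sph$ put $f_u(y)=\langle\D F(y)u,u\rangle$. This function is continuous and bounded above by $C_3$, but it need not be bounded below.

\begin{lemma}\label{lem:form}
For all $u\in\Sph$, $p,\nu>0$ and real $\phi\in C_c^\infty(\R^d)$,
\[
\int\big(pf_u\phi^2-\nu|\nabla\phi|^2\big)\dd y\le\mathfrak m\int\phi^2\dd y,\qquad\text{where }\mathfrak m=-pC_2+\frac{p^2A^2}{4\nu}.
\]
\end{lemma}

\begin{proof}
Consider a line parallel to $u$. By \eqref{dissA}, the integral of $f_u+C_2$ over any bounded interval of this line is at most $A$. Let $n(t)$ be the number of components of $\{\phi^2>t\}$ on the line. The layer cake and coarea formulas give, with integrals taken along the line,
\[
\int(f_u+C_2)\phi^2\le A\int_0^\infty n(t)\dd t=\frac A2\int|\partial_u(\phi^2)|=A\int|\phi|\,|\partial_u\phi| .
\]
We integrate over all such lines and use $pA|\phi||\partial_u\phi|\le\nu|\nabla\phi|^2+\frac{p^2A^2}{4\nu}\phi^2$.
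\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:FK}]
Let $h=\tau/n$. We split each time step into three operators on $L^2(\R^d\times\Sph)$, all of which preserve positivity.

\emph{Diffusion.} Define
\[
S\psi(y,u)=\E\Big[\exp\Big(p\int_0^hf_u(y+\sqrt{2\nu}\hat W_t)\dd t\Big)\psi(y+\sqrt{2\nu}\hat W_h,u)\Big].
\]
We use the Feynman--Kac formula for continuous potentials with a one-sided bound \cite[Section 6]{Sim79}. It states that, for fixed $u$, this is the semigroup at time $h$ of the self-adjoint operator $\nu\Delta+pf_u$, defined through its quadratic form with core $C_c^\infty$. By Lemma~\ref{lem:form}, $\|S\|\le e^{h\mathfrak m}$.

\emph{Translation.} The operator $V_j\psi(y,u)=\psi(y+\gamma_{(j+1)h}-\gamma_{jh},u)$ is an isometry.

\emph{Transport.} Let $\varphi$ be the time-$h$ map of $\dot y=F(y)$ and $G=\D\varphi$. Define
\[
U\psi(y,u)=\det G(y)\,|G(y)u|^{-d/2}\,\psi\Big(\varphi(y),\frac{G(y)u}{|G(y)u|}\Big).
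\]
For fixed $y$, the map $u\mapsto Gu/|Gu|$ of $\Sph$ has Jacobian $\det G/|Gu|^d$. The map $\varphi$ is injective with Jacobian $\det G$. Changing variables first in $u$ and then in $y$ gives $\|U\psi\|_{L^2}\le\|\psi\|_{L^2}$.

Consequently, the function $\psi_n=(SV_0U)(SV_1U)\cdots(SV_{n-1}U)\one_{O\times\Sph}$ satisfies
\begin{equation}\label{discrete}
\int_O\int_\Sph\psi_n\dd u\dd y\le\operatorname{vol}(O)\,e^{\tau\mathfrak m}.
\end{equation}

It remains to pass to the limit. Put $\Gamma=\gamma+\sqrt{2\nu}\hat W$. Let $Z^n$ solve
\[
Z^n_0=y,\qquad Z^n_t=y+\int_0^tF(Z^n_s)\dd s+\Gamma_{(j+1)h}\quad\text{for }t\in(jh,(j+1)h].
\]
Let $J^n_t$ be its derivative in $y$, and put $u^n_t=J^n_tu/|J^n_tu|$. By the independence of the increments of $\hat W$ and the chain rule,
\[
\psi_n(y,u)=\E\Big[\det J^n_\tau\,|J^n_\tau u|^{-d/2}\,e^{pI_n}\,\one_O(Z^n_\tau)\Big],
\]
where
\[
I_n=\sum_{j=0}^{n-1}\int_{jh}^{(j+1)h}f_{u^n_{jh}}\big(Z^n_{jh}+\sqrt{2\nu}(\hat W_t-\hat W_{jh})\big)\dd t .
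\]
For each path of $\hat W$, the piecewise constant driving paths converge uniformly to $\Gamma$. Since $F$ is locally Lipschitz and $\D F$ is continuous, $(Z^n,J^n,u^n)$ converges uniformly on $[0,\tau]$ to the corresponding triple $(Z,J,u_\cdot)$ driven by $\Gamma$. Hence
\[
I_n\longrightarrow\int_0^\tau f_{u_t}(Z_t)\dd t=\log|J_\tau u| .
\]
Since $O$ is open, $\one_O$ is lower semicontinuous. Fatou's lemma applied to \eqref{discrete} completes the proof.
\end{proof}

\end{document}
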